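\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{T-main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The surgery obstruction $E_8\times T^{2n}$ and double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mio--Ranicki quadratic form for $E_8\times T^{2n}$ is derived directly from
Wall's definition of the surgery obstruction. The proof takes the product with
one $2$--torus at a time, and reduces to a count of eight crossings of arcs in
the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Bryant, Ferry, Mio and Weinberger \cite{BFMW} constructed ENR homology manifolds
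which cannot be resolved by manifolds, the failure being detected by the index
of Quinn \cite{Q}. Their construction begins with the realization of a
controlled quadratic form. For the examples modelled on a torus this form comes
from the surgery obstruction
$$E_8\times T^{2n}=\sigma_*\bigl((f_0,b_0)\times 1\colon
M_0^{4m}\times T^{2n}\to S^{4m}\times T^{2n}\bigr)\in L_{2n}(\Z[\Z^{2n}]),$$
where $M_0^{4m}$ ($m\geqslant 2$) is the closed $PL$ Milnor manifold with
intersection form $E_8$. Mio and Ranicki \cite{MR} found a matrix for this
obstruction. The purpose of the present paper is to give an elementary proof of
their theorem.

Put
$$\psi_0=\begin{pmatrix}
1&0&0&1&0&0&0&0 \\
0&1&1&0&0&0&0&0 \\
0&0&1&1&0&0&0&0 \\
0&0&0&1&1&0&0&0 \\
0&0&0&0&1&1&0&0 \\
0&0&0&0&0&1&1&0 \\
0&0&0&0&0&0&1&1 \\
0&0&0&0&0&0&0&1
\end{pmatrix},\qquad
\alpha(x,y)=\begin{pmatrix}1-x&xy-x-y\\ 1&1-y\end{pmatrix},$$
so that $\psi_0$ is the upper triangular matrix with $\psi_0+\psi_0^*=E_8$. Let
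$z_1,\dots,z_{2n}$ be the unit translations along the coordinates
$t_1,\dots,t_{2n}$ of $\R^{2n}$, and set
$$\alpha_i=\alpha(z_{2i-1},z_{2i}),\qquad
\psi_n=\psi_0\otimes\alpha_1\otimes\dots\otimes\alpha_n .$$
The sign of $E_8\times T^{2n}$ depends on an orientation of
$T^{2n}=\R^{2n}/\Z^{2n}$, which is left implicit in \cite{MR}. We use the one
given by the ordering $t_1,t_3,\dots,t_{2n-1},t_2,t_4,\dots,t_{2n}$.

\begin{mainthm}[Mio and Ranicki {\cite[Theorem 8.1]{MR}}]
Let $\Lambda=\Z[\Z^{2n}]$. The $(-1)^n$--quadratic form on
$K=\Lambda^{2^{n+3}}$ given by
$$\lambda=\psi_n+(-1)^n\psi_n^*,\qquad \mu(e)=\psi_n(e)(e)\quad(e\in K)$$
is nonsingular, and its class in $L_{2n}(\Lambda)$ is $E_8\times T^{2n}$.
\end{mainthm}

The proof in \cite{MR} uses Ranicki's theory of algebraic Poincar\'e complexes
\cite{R}, with its instant surgery obstruction and product formula, and then the
almost symmetric forms and product formula of Clauwens \cite{C}. A
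sublagrangian reduces the rank from $8\binom{2n}{n}$ to $2^{n+3}$, and $\alpha$
is extracted from the chain level duality of $T^2$. None of this is needed here.
We quote only the definition and basic properties of the kernel form from Wall
\cite{W}.

The argument is as follows. Represent a basis of a surgery kernel by immersed
spheres, and order the two sheets at each double point. The double points are
then counted by a matrix $\psi$. In the product with $T^2$ the spheres become
disjointly embedded once the second sheets are displaced by a small vector $v$,
so we can do surgery on them. The product of each sphere with each of two loops
in $T^2$ is thereby turned into a sphere. A double point of these new spheres
is an old double point together with a crossing of the loops with their
$v$--translates. There are eight such crossings, one for each monomial in
$\alpha$. So the new matrix is $\psi\otimes\alpha$, and the construction can be
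repeated.

The closest earlier work is that of Clauwens \cite{C}, who proved that product
with any even-dimensional manifold tensors the kernel form with an almost
symmetric form. Proposition \ref{P-product} is a direct proof of the case of
$T^2$, and Lemma \ref{L-invertible} is the usual nilpotence argument for such
forms. The study of products by explicit low-dimensional surgeries is an old
method; compare Williamson \cite{Wi}, Wall \cite[Chapter 9]{W}, Morgan \cite{Mo}
and \cite{C}. Up to conventions, the count in Lemma \ref{L-cross} is Turaev's
homotopy intersection form \cite{T,MT} of the punctured torus, with coefficients
reduced to $\Z[\Z^2]$.

Section \ref{S-kernel} fixes the conventions for counting double points, and
Section \ref{S-E8} applies them to $M_0$. The plane count is made in Section
\ref{S-cross} and the surgery in Section \ref{S-product}. The theorem follows by
induction in Section \ref{S-main}.

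\section{The kernel form}\label{S-kernel}

We work in the $PL$ category. A normal map $(f,b)\colon M\to X$ is a degree one
map of closed connected oriented manifolds, together with a stable
trivialization $b$ of $\tau_M\oplus f^*\nu$ for some bundle $\nu$ over $X$. The
group $\pi=\pi_1(X)$ will always be free abelian, so that $\Z[\pi]$ is a
commutative domain, with involution $\overline g=g^{-1}$. The conjugate transpose
of a matrix $\psi$ is written $\psi^*$, and $\widetilde M$ is the pullback of the
universal cover of $X$.

Let $d=\dim M$. A \emph{framed $k$--sphere} is an immersion
$\iota\colon S^k\times D^{d-k}\to M$ together with extensions of the map $f\iota$
and of the stable trivialization $\iota^*b$ over the handle
$D^{k+1}\times D^{d-k}$. Its \emph{core} is $S^k\times 0$. With a choice of lift
to $\widetilde M$ it represents an element of $\pi_{k+1}(f)$. We use two standard
facts.

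\begin{itemize}
\item[(A)] \cite[Chapter 1]{W}\quad For $k\leqslant d-2$ each element of
$\pi_{k+1}(f)$ is represented by a framed $k$--sphere, unique up to regular
homotopy. Attaching the handles of disjointly embedded framed $k$--spheres to
$M\times I$ gives a normal bordism. On passing from $M$ to this bordism the
groups $\pi_j(f)$ with $j\leqslant k$ are unchanged, and $\pi_{k+1}(f)$ is
divided by the submodule which the spheres generate.

\item[(B)] \cite[Chapters 2 and 5]{W}\quad If $d=2k\geqslant 6$ and $f$ is
$k$--connected, then the only homology kernel of $f$ is $K_k(M)=\pi_{k+1}(f)$,
a finitely generated stably free $\Z[\pi]$--module. The intersection numbers
$\lambda$ and self-intersection numbers $\mu$ of the cores of framed spheres make
it a nonsingular $(-1)^k$--quadratic form. The class of this form in
$L_{2k}(\Z[\pi])$ is the surgery obstruction $\sigma_*(f,b)$, a normal bordism
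invariant.
\end{itemize}

Suppose that we are in the situation of (B). We regard $r$ framed $k$--spheres as
a single immersion $\iota\colon U\to M$ with a lift
$\widetilde\iota\colon U\to\widetilde M$, where
$$U=\bigsqcup_{i=1}^r S^k\times D^k\ \subset\ H=\bigsqcup_{i=1}^r D^{k+1}\times D^k .$$
The oriented cores are denoted by $S_i\subset U$, and their classes by
$e_i\in K_k(M)$.

\begin{defn}
A \emph{layered family} consists of $r$ framed $k$--spheres, with cores crossing
themselves and each other transversely, and a $PL$ function $h\colon H\to[0,1]$
such that
$$\iota(u)=\iota(u'),\ u\neq u'\quad\Longrightarrow\quad\{h(u),h(u')\}=\{0,1\}.$$
It is a \emph{layered basis} if $e_1,\dots,e_r$ is a basis of $K_k(M)$. The
\emph{matrix} of the family is
$$\psi_{ij}=\sum\varepsilon(s,s')\,g\in\Z[\pi],$$
summed over all $(g,s,s')\in\pi\times S_i\times S_j$ with
\begin{equation}\label{E-term}
g\,\widetilde\iota(s)=\widetilde\iota(s'),\qquad h(s)=0,\qquad h(s')=1 .
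\end{equation}
Here $\varepsilon(s,s')$ is the sign of the crossing, with the sheet through $s$
taken first.
\end{defn}

A layered family has no triple points. Since $\iota$ has codimension zero, $h$ is
constant near each of the points $s,s'$ in \eqref{E-term}.

Every double point of the cores is counted exactly once in $\psi$, and
interchanging its sheets replaces $\varepsilon g$ by $(-1)^k\varepsilon g^{-1}$.
The normal bundles of the cores are trivial, so $\lambda(e_i,e_i)$ has no Euler
number term. The definitions of $\lambda$ and $\mu$ thus read
\begin{equation}\label{E-form}
\lambda(e_i,e_j)=\psi_{ij}+(-1)^k\,\overline{\psi_{ji}},\qquad
\mu(e_i)=\psi_{ii}\in\Z[\pi]/\{a-(-1)^k\overline a\},
\end{equation}
with $\lambda$ linear in the second variable, as in \cite{MR}. A quadratic form
is determined by these values on a basis. Hence the matrix $\psi$ of a layered
basis gives the kernel form: $\lambda=\psi+(-1)^k\psi^*$ and
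$\mu(e)=\psi(e)(e)$ for all $e\in K_k(M)$.

\section{The Milnor manifold}\label{S-E8}

The normal map $(f_0,b_0)\colon M_0^{4m}\to S^{4m}$ is $2m$--connected, and
$K_{2m}(M_0)=\Z^8$ has a basis with intersection matrix $E_8$.

\begin{lem}\label{L-start}
The normal map $(f_0,b_0)$ has a layered basis with matrix $\psi_0$.
\end{lem}

\begin{proof}
Represent the given basis by framed spheres with cores in general position.
Choose disjoint small balls in $U$ about the preimages of the double points of
the cores. After shrinking the normal discs, distinct points of $U$ have the same
image only if they lie in the two balls of one double point. Take $h=0$ on one
ball of each pair and $h=1$ on the other, using the value $0$ on the sphere of
smaller index when the spheres are different, and extend $h$ over $H$. The
resulting integer matrix $\psi$ is upper triangular, and $\psi+\psi^*=E_8$ by
\eqref{E-form}. So $\psi=\psi_0$.
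\end{proof}

\section{The crossing matrix of $T^2$}\label{S-cross}

Give $\R^2$ its standard orientation, let $x,y$ be the translations by $(1,0)$
and $(0,1)$, and write $\alpha=\alpha(x,y)$. Consider the oriented polygonal arcs
$$a_1\colon\ (0,0)\to(-\tfrac34,\tfrac12)\to(-1,0),\qquad
a_2\colon\ (0,0)\to(-\tfrac12,\tfrac34)\to(0,1)$$
of Figure \ref{F-arcs}. They project to simple loops in $T^2$ which meet only at
$0$. Let $v=(\delta,\delta)$, with $\delta>0$ small. Near $0$ both loops lie in
the half-plane $t_2>t_1$, apart from the point $0$ itself. In particular they
miss the points $\pm v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}[shift={(-4.2,-0.2)},scale=3]
\draw[gray] (-1,0) rectangle (0,1);
\draw[thick,->] (0,0)--(-0.75,0.5)--(-1,0);
\draw[thick,->] (0,0)--(-0.5,0.75)--(0,1);
\node[below right] at (0,0) {$0$};
\node[above] at (-0.78,0.5) {$a_1$};
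\node[above left] at (-0.47,0.74) {$a_2$};
\end{scope}
\draw[thick] (0,0)--(-1.6,-0.8) node[left] {$\rho_1$};
\draw[thick] (0,0)--(-2.4,1.6) node[left] {$\rho_2$};
\draw[thick] (0,0)--(-1.8,2.7) node[above] {$\rho_3$};
\draw[thick] (0,0)--(1.1,2.2) node[above] {$\rho_4$};
\draw[dashed] (0.7,0.7)--(-1.3,-0.3);
\draw[dashed] (0.7,0.7)--(-2.0,2.5);
\draw[dashed] (0.7,0.7)--(-0.8,2.95);
\draw[dashed] (0.7,0.7)--(1.7,2.7);
\node[below right] at (0,0) {$0$};
\node[below right] at (0.7,0.7) {$v$};
\foreach \px/\py in {-1.4/2.1,0.5/1.0,0.4375/0.875,0.233/0.467,-0.175/0.2625,-0.3/0.2}
  \fill (\px,\py) circle (1.5pt);
\end{tikzpicture}
\caption{The two arcs, and the six crossings near the origin}
\label{F-arcs}
\end{figure}

\begin{lem}\label{L-cross}
For $p,q\in\{1,2\}$ and $z\in\Z^2$ the arcs $za_p$ and $a_q+v$ cross
transversely, away from their vertices, and their intersection numbers satisfy
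$$\sum_{z\in\Z^2}\bigl(za_p\cdot(a_q+v)\bigr)\,z=\alpha_{pq}.$$
\end{lem}

\begin{proof}
The edges of the arcs $za_p$ meet only at common vertices, and none is parallel
to $v$. As $\delta$ is small, one edge can meet the $v$--translate of another
only if they are distinct edges with a common vertex. Modulo $\Z^2$ there are
three vertices, namely the two bends and the origin. At each of them, all the
edges leave on the same side of the line parallel to $v$. For two such edges
$\rho,\rho'$, regarded as rays from the vertex, $\rho$ meets $\rho'+v$ if and
only if $\rho$ makes a smaller angle with $v$ than $\rho'$ does, and they then
cross exactly once.

At the bend of $a_1$ the first edge, with direction $(-3,2)$, crosses the
translate of the second, with direction $(-1,-2)$. At the bend of $a_2$ the
second edge, with direction $(2,1)$, crosses the translate of the first, with
direction $(-2,3)$. Both determinants are positive, so the bends contribute the
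identity matrix.

There are four rays at the origin. Give a ray the weight $z$ if it is the start
of an arc $za_p$, and the weight $-z$ if it is the end of one:
$$\begin{array}{c|cccc}
\text{ray}&\rho_1&\rho_2&\rho_3&\rho_4\\ \hline
\text{direction}&(-2,-1)&(-3,2)&(-2,3)&(1,2)\\
\text{arc}&y^{-1}a_2&a_1&a_2&xa_1\\
\text{weight}&c_1=-y^{-1}&c_2=1&c_3=1&c_4=-x
\end{array}$$
The ray $\rho_i$ meets $\rho_j+v$ exactly when $i>j$, and in that case
$\det(\rho_i,\rho_j)>0$. If $\rho_i$ lies on a translate of $a_p$ and $\rho_j$ on
a translate of $a_q$, this crossing contributes $c_i\overline c_j$ to the
$(p,q)$ entry. The total is
$$\begin{pmatrix}
1+c_4\overline c_2&c_4\overline c_1+c_4\overline c_3+c_2\overline c_1\\
c_3\overline c_2&1+c_3\overline c_1\end{pmatrix}
=\begin{pmatrix}1-x&xy-x-y\\1&1-y\end{pmatrix}.\qedhere$$
\end{proof}

\begin{lem}\label{L-invertible}
Let $\eta=\pm1$, and let $\psi$ be a square matrix over $\Z[\pi]$ with
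$\lambda=\psi+\eta\psi^*$ invertible. Then
$\psi\otimes\alpha-\eta(\psi\otimes\alpha)^*$ is invertible over
$\Z[\pi\times\Z^2]$.
\end{lem}

\begin{proof}
We have $\det\alpha=\det\alpha^*=1$, while
$$\alpha+\alpha^*=\begin{pmatrix}1-x\\1-y^{-1}\end{pmatrix}
\begin{pmatrix}1-x^{-1}&1-y\end{pmatrix}$$
has determinant $0$. So the $2\times2$ matrix $N=\alpha^{-1}(\alpha+\alpha^*)$
has $\det N=0$ and $\det(N-1)=1$. Its trace is therefore $0$, and $N^2=0$. Now
$$\psi\otimes\alpha-\eta\,\psi^*\otimes\alpha^*
=(\lambda\otimes\alpha)\,(1-\eta\,\lambda^{-1}\psi^*\otimes N)$$
is a product of invertible matrices.
\end{proof}

\section{The product with $T^2$}\label{S-product}

\begin{proposition}\label{P-product}
Let $(f,b)\colon M^{2k}\to X$, $k\geqslant3$, be a $k$--connected normal map which
has a layered basis with matrix $\psi$. Give $T^2$ the standard orientation
multiplied by $(-1)^k$. Then $(f,b)\times1\colon M\times T^2\to X\times T^2$ is
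normally bordant to a $(k+1)$--connected normal map
$(f',b')\colon M'\to X\times T^2$ which has a layered basis with matrix
$\psi\otimes\alpha$.
\end{proposition}

\begin{proof}
Let $\Delta\subset T^2$ be a small square centered at $0$, and let $a_p^\circ$ be
the arc of the loop $a_p$ outside the interior of $\Delta$. Thicken the two arcs
to disjoint bands $B_p=a_p^\circ\times[-1,1]$ which meet $\Delta$ in
$\partial a_p^\circ\times[-1,1]\subset\partial\Delta$. Since the loops miss
$\pm v$, we may take the square and the bands so thin that
\begin{equation}\label{E-miss}
(\Delta\pm v)\cap(\Delta\cup B_1\cup B_2)=\emptyset .
\end{equation}

\emph{The surgery.} Let $\iota$, $U$, $H$, $h$ be the given layered basis, with
$r$ spheres. The shear
$$\theta(u,w)=(u,w+h(u)v)$$
is a homeomorphism of $H\times T^2$ which preserves $U\times T^2$. Define the
immersion
$$J=(\iota\times1)\theta\colon U\times T^2\to M\times T^2 .$$
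The spheres are framed, so $f\iota$ and $\iota^*b$ extend over $H$. Take the
product of these extensions with $T^2$ and pull back by $\theta$. This gives an
extension $\Phi$, over all of $H\times T^2$, of the map and stable trivialization
induced on $U\times T^2$ by $J$.

Distinct points $(u,w)$ and $(u',w')$ have the same image under $J$ if and only
if, after possibly interchanging them,
\begin{equation}\label{E-double}
\iota(u)=\iota(u'),\qquad h(u)=0,\qquad h(u')=1,\qquad w=w'+v .
\end{equation}
By \eqref{E-miss}, no point of $U\times\Delta$ has the same image as another
point of $U\times(\Delta\cup B_1\cup B_2)$. In particular $J$ and $\Phi$ make
$U\times\Delta$ into $r$ disjointly embedded framed $k$--spheres. Attach their
handles $H\times\Delta$ to $M\times T^2\times I$. We obtain a normal bordism $W$
from $(f,b)\times1$ to a normal map $(f',b')\colon M'\to X\times T^2$.

The shear is homotopic to the identity, by scaling $v$. So the spheres represent
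$e_1,\dots,e_r$, which generate $\pi_{k+1}(f\times1)=\pi_{k+1}(f)$, and
$W\to X\times T^2$ is $(k+1)$--connected by (A). As $W$ is obtained from
$M'\times I$ by attaching $(k+2)$--handles, $f'$ is $(k+1)$--connected too.

\smallskip
\emph{The new spheres.} Put
$$H'=\bigsqcup_{p=1,2}H\times B_p,\qquad
U'=\bigsqcup_{p=1,2}\bigl(U\times B_p\ \cup\ H\times(B_p\cap\Delta)\bigr).$$
Each of the $2r$ components of $(H',U')$ has the form
$$\bigl(D^{k+1}\times a_p^\circ,\ \partial(D^{k+1}\times a_p^\circ)\bigr)
\times\bigl(D^k\times[-1,1]\bigr)\ \cong\ (D^{k+2},S^{k+1})\times D^{k+1}.$$
Define $\iota'\colon U'\to M'$ to be $J$ on $U\times B_p$, and the inclusion into
$H\times\partial\Delta\subset M'$ on $H\times(B_p\cap\Delta)$. We have seen that
$J(U\times B_p)$ meets $J(U\times\Delta)$ only in $J(U\times(B_p\cap\Delta))$. So
$\iota'$ is a well-defined immersion, whose only double points are those of $J$
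on $U\times(B_1\cup B_2)$.

These $(k+1)$--spheres are framed by $\Phi$. Indeed, $\Phi$ gives a map and stable
trivialization on the whole manifold $(U\times I\cup H)\times T^2$. On the part
$(U\times I\times T^2)\cup(H\times\Delta)$ they are pulled back from $W$, and
$H'$ is a union of handles attached to this part along $U'$. The restriction to
$H'$ is thus the required extension.

Finally, set $h'(u,w)=h(u)$ on $H'$. By \eqref{E-double}, $h'$ takes the values
$0$ and $1$ on the two sheets at every double point of $\iota'$.

\smallskip
\emph{The double points.} The core $S_{ip}$ is the cylinder $S_i\times a_p^\circ$
capped by two discs, and the caps contain no double points. Give the cylinder the
product orientation. Lift it by
$$(s,w)\mapsto(\widetilde\iota(s),\,w+h(s)v)\in\widetilde M\times\R^2,$$
with $w$ on the plane arc $a_p$. For $(g,z)\in\pi\times\Z^2$, $(s,w)\in S_{ip}$
and $(s',w')\in S_{jq}$, condition \eqref{E-term} becomes
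$$g\,\widetilde\iota(s)=\widetilde\iota(s'),\quad h(s)=0,\quad h(s')=1,
\qquad\text{and}\qquad z+w=w'+v .$$
A solution is a term of $\psi_{ij}$ together with a crossing of $za_p$ with
$a_q+v$. By \eqref{E-miss}, none of these crossings was lost in passing from the
loops to the arcs $a_p^\circ$.

Since $h$ is constant near $s$ and $s'$, the two sheets are locally products of a
$k$--disc and an arc, and they cross transversely. For the standard orientation
of $T^2$ the sign of the crossing is the product of the signs in $M$ and in
$\R^2$, multiplied by $(-1)^k$ for moving the first arc past the second disc. Our
orientation of $T^2$ cancels this factor. So the new spheres form a layered
family, and by Lemma \ref{L-cross} its matrix is
$$\psi'_{ip,jq}=\psi_{ij}\,\alpha_{pq},\qquad\text{that is,}\qquad
\psi'=\psi\otimes\alpha .$$

\emph{The basis.} By \eqref{E-form} the intersection matrix of the new spheres is
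$\psi'+(-1)^{k+1}\psi'^*$, which is invertible by Lemma \ref{L-invertible}. They
therefore freely generate a direct summand of $K_{k+1}(M')$ of rank $2r$.

Both $M\times T^2$ and $X\times T^2$ have Euler characteristic $0$. Each of the
$r$ surgeries replaces $S^k\times D^{k+2}$ by $D^{k+1}\times S^{k+1}$, and so adds
$2(-1)^{k+1}$ to the Euler characteristic. As $K_{k+1}(M')$ is the only homology
kernel of $f'$, its rank is
$$(-1)^{k+1}\bigl(\chi(M')-\chi(X\times T^2)\bigr)=2r .$$
The complementary summand is thus a projective module of rank $0$ over the domain
$\Z[\pi\times\Z^2]$, and is zero. Hence the new spheres are a layered basis.
\end{proof}

\section{The kernel form of $E_8\times T^{2n}$}\label{S-main}

\begin{thm}\label{T-main}
The normal map $(f_0,b_0)\times1\colon M_0^{4m}\times T^{2n}\to S^{4m}\times T^{2n}$
is normally bordant to a $(2m+n)$--connected normal map which has a layered basis
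with matrix $\psi_n$. Consequently $\psi_n+(-1)^n\psi_n^*$ is invertible, and
$$E_8\times T^{2n}=\bigl(\Z[\Z^{2n}]^{2^{n+3}},\ \psi_n+(-1)^n\psi_n^*,\ \psi_n\bigr)
\in L_{2n}(\Z[\Z^{2n}]).$$
\end{thm}

\begin{proof}
The case $n=0$ is Lemma \ref{L-start}. The product of a normal bordism with $T^2$
is a normal bordism, so the step from $n-1$ to $n$ is Proposition
\ref{P-product}, with $k=2m+n-1$ and $(x,y)=(z_{2n-1},z_{2n})$. In this step the
new factor $T^2$ has $(-1)^{n-1}$ times its standard orientation. Altogether
$T^{2n}$ has $(-1)^{n(n-1)/2}$ times its standard orientation, which is the
orientation fixed in Section \ref{S-intro}. The last assertions follow from (B)
and \eqref{E-form}, since $L_{4m+2n}=L_{2n}$.
\end{proof}

\end{document}
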